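# A short proof that polynomial bicomodules are parametric right adjoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spivak, Garner and Fairbanks proved that small categories, retrofunctors and parametric right adjoints form a framed bicategory equivalent to that of polynomial comonads, comonad maps and polynomial bicomodules. We give a short, elementary proof of the whole statement, including the Ahman–Uustalu theorem that it contains. The proof rests on one Yoneda calculation with right comodules, used once for the objects and once for the hom-categories.

## 1. Previous results and what is new

Ahman and Uustalu showed that polynomial comonads on $\mathbf{Set}$ are small categories [1], and that their morphisms are retrofunctors [2]. Garner showed that polynomial bicomodules are parametric right adjoints [4]; see also [5, Proposition 8.106]. The Ahman–Uustalu theorem has since been internalized [6] and recovered from the theory of ionads [3].

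The full statement is an equivalence of pro-arrow equipments, and hence of framed bicategories. It is the main theorem of Spivak, Garner and Fairbanks [8, Theorem 4.28], who treat it in two ways.

* Their §4 gives the only complete proof I know. It characterizes equipments of bicomodules by five axioms and then verifies the axioms.
* Their §5 unpacks left comodules, right comodules and the compatibility law into positions and directions. This matches bicomodules with functors. The treatment of 2-cells and composition is left to the reader or to §4.

**What is new is the proof.** It needs neither the axiomatic characterization nor the unpacking of bicomodules. We classify right comodules and their maps without looking inside the comonad. This classification commutes with postcomposition, so the two-sided case follows formally. The same lemma, applied to a comonad coacting on itself, gives the category axioms.

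| Part of the theorem | Proof in [8, §4] | Proof here |
|---|---|---|
| Objects | Comonadicity over a slice, an adjoint monad, and a theorem of Gabriel–Ulmer | Lemma 1 with $m=c$ |
| Retrofunctors | Span representations, slice bicategories, and a lifting property | Evaluating the two comonad-map laws |
| Hom-categories | Wood's theorem that co-Eilenberg–Moore and co-Kleisli objects coincide [10] | Lemma 1 and $(dP)R=d(PR)$ |
| Compatibility of the equipments | A pseudonatural equivalence | An equality |

Several ingredients are known. The comparison $F\mapsto UFR$ and its compositor are those of [8, §4.2], in the tradition of the Eilenberg–Watts theorem. For polynomial comonads, Lemma 1(a) is the description of right comodules in [8, §5.2]. The view of left comodules as lifts to coalgebras is Street's [9]. We reprove what we use of these.

We take for granted the standard construction of the equipment of bicomodules in a monoidal category [7, §11, dualized]. The only other cited result we use is the usual criterion for an equivalence of framed bicategories, in the last paragraph of the proof. The appendix checks the routine facts behind the definitions.

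## 2. Definitions and statement

Juxtaposition denotes composition and whiskering of functors. All sums are small.

**Polynomials.** A set-valued functor is *polynomial* if it is isomorphic to a sum of representables. Such a functor preserves equalizers, because representables do and sums commute with equalizers in $\mathbf{Set}$.

We write an element of $\sum_i\operatorname{Hom}(A_i,X)$ as $(i,t)$. By Yoneda, the natural maps $\sum_i\operatorname{Hom}(A_i,-)\to\sum_j\operatorname{Hom}(B_j,-)$ are exactly the maps
$$\theta(i,t)=(\theta i,\;t\circ\theta_i^\sharp),\qquad \theta_i^\sharp\colon B_{\theta i}\to A_i, \tag{1}$$
and the data $\theta i,\theta_i^\sharp$ are unique. The polynomial endofunctors of $\mathbf{Set}$ form a monoidal category $\mathbf{Poly}$ under composition. We write $y^A=\mathbf{Set}(A,-)$.

**Categories.** For a small category $C$, let $C[a]$ be the set of arrows with domain $a$. A *$C$-set* is a set $X$ with a map $|{-}|\colon X\to\operatorname{Ob}C$ and elements $f\cdot x\in X$ for $f\in C[|x|]$, such that
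$$1_{|x|}\cdot x=x,\qquad |f\cdot x|=\operatorname{cod}f,\qquad g\cdot(f\cdot x)=(gf)\cdot x. \tag{2}$$
Maps of $C$-sets preserve $|{-}|$ and the action. Taking fibres of $|{-}|$ gives the usual equivalence $C\text{-}\mathbf{Set}\simeq[C,\mathbf{Set}]$. The underlying-set functor $U$ is polynomial, since $U\cong\sum_a\operatorname{Hom}(C[a],-)$.

A *prafunctor* is a functor $F\colon C\text{-}\mathbf{Set}\to D\text{-}\mathbf{Set}$ such that $UF$ is polynomial. These are the parametric right adjoints (see the appendix). Small categories, prafunctors and all natural transformations form a 2-category $\mathbf{Pra}$.

A *retrofunctor* $\varphi\colon C\to D$ consists of a map $\varphi\colon\operatorname{Ob}C\to\operatorname{Ob}D$ and maps $\varphi_a^\sharp\colon D[\varphi a]\to C[a]$. Writing $a'=\operatorname{cod}\varphi_a^\sharp(f)$, we require
$$\varphi_a^\sharp(1_{\varphi a})=1_a,\qquad \varphi a'=\operatorname{cod}f,\qquad \varphi_a^\sharp(gf)=\varphi_{a'}^\sharp(g)\,\varphi_a^\sharp(f). \tag{3}$$
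Retrofunctors compose as the maps (1) do, and form a category $\mathbf{Cat}^\sharp$.

For a $C$-set $X$, let $\varphi_*X$ be the same set, with $x$ lying over $\varphi|x|$ and $f$ acting on $x$ as $\varphi^\sharp_{|x|}(f)$. Since $U\varphi_*=U$, this defines a strict functor $(-)_*\colon\mathbf{Cat}^\sharp\to\mathbf{Pra}$. On fibres it is the pseudofunctor of [8, §3.3], given by $\varphi_*X(b)=\sum_{\varphi a=b}X(a)$. The constraints of that pseudofunctor regroup iterated sums, so in our presentation they are identities.

**Bicomodules.** Let $c$ and $d$ be polynomial comonads, with counits $\varepsilon$ and comultiplications $\delta$. A *right $c$-comodule* is a polynomial $m$ with a *right coaction*, that is, a natural map $\rho\colon m\to mc$ satisfying
$$m\varepsilon\circ\rho=\mathrm{id},\qquad \rho c\circ\rho=m\delta\circ\rho .$$
A *bicomodule* from $c$ to $d$ also has a left coaction $\lambda\colon m\to dm$, which is required to be a map of right comodules $(m,\rho)\to(dm,d\rho)$.

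These form a bicategory $\mathbf{Comod}$, whose 2-cells are the natural maps preserving both coactions. Composition is given by the pointwise equalizer
$$n\,\square_d\,m\longrightarrow nm\rightrightarrows ndm$$
of $\rho m$ and $n\lambda$, with the inherited outer coactions. The identity on $c$ is $(c,\delta,\delta)$. The unit isomorphisms $m\cong d\,\square_d\,m$ and $m\cong m\,\square_c\,c$ are $\lambda$ and $\rho$. The associator identifies the two triple composites as subfunctors of $onm$.

Let $\mathbf{Comon}$ be the category of polynomial comonads. A comonad map $\varphi\colon c\to d$ gives a bicomodule $\langle\varphi\rangle$ with carrier $c$ and coactions $\lambda=\varphi c\circ\delta$ and $\rho=\delta$. This defines a pseudofunctor $\langle-\rangle\colon\mathbf{Comon}\to\mathbf{Comod}$. It preserves identities strictly, and its compositor $\langle\psi\circ\varphi\rangle\cong\langle\psi\rangle\,\square_d\,\langle\varphi\rangle\subseteq dc$ is the left coaction of $\langle\varphi\rangle$.

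> **Theorem** (Spivak–Garner–Fairbanks). There are an equivalence $K_v\colon\mathbf{Cat}^\sharp\to\mathbf{Comon}$ and a biequivalence $K\colon\mathbf{Pra}\to\mathbf{Comod}$ such that
> $$K\circ(-)_*=\langle-\rangle\circ K_v$$
> as pseudofunctors. Thus the pro-arrow equipments $\mathbf{Cat}^\sharp\to\mathbf{Pra}$ and $\mathbf{Comon}\to\mathbf{Comod}$ are equivalent, and so are their framed bicategories $\mathbb{C}\mathbf{at}^\sharp$ and $\mathbb{C}\mathbf{omod}(\mathbf{Poly})$.

## 3. The proof

### 3.1 The Yoneda calculation

In this subsection $c$ is any endofunctor of $\mathbf{Set}$, and $\varepsilon\colon c\to\mathrm{Id}$ and $\delta\colon c\to cc$ are any natural maps. We do not assume the comonad laws. Right coactions are defined as above. A *coalgebra* is a map $\alpha\colon A\to cA$ with $\varepsilon_A\circ\alpha=\mathrm{id}$ and $c(\alpha)\circ\alpha=\delta_A\circ\alpha$.

**Lemma 1.**

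(a) *The right coactions on $m=\sum_i y^{A_i}$ are exactly the maps*
$$\rho(i,t)=(i,\;c(t)\circ\alpha_i), \tag{4}$$
*where each $\alpha_i\colon A_i\to cA_i$ is a coalgebra.*

(b) *Let $n=\sum_j y^{B_j}$ carry the coaction given by coalgebras $\beta_j$. A natural map $\theta\colon m\to n$ preserves the coactions if and only if every $\theta_i^\sharp$ is a coalgebra map.*

*Proof.* By Yoneda, a natural map out of $m$ is freely determined by its values at the elements $(i,\mathrm{id}_{A_i})$.

(a) Write $\rho(i,\mathrm{id})=(i',\alpha_i)$, where $\alpha_i\colon A_{i'}\to cA_i$. The counit law says $(i',\varepsilon\circ\alpha_i)=(i,\mathrm{id})$. Given this, naturality yields (4), and the other law says $(i,c(\alpha_i)\circ\alpha_i)=(i,\delta\circ\alpha_i)$.

(b) At $(i,\mathrm{id})$, the equation $\rho\circ\theta=\theta c\circ\rho$ says $c(\theta_i^\sharp)\circ\beta_{\theta i}=\alpha_i\circ\theta_i^\sharp$. ∎

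### 3.2 Categories and retrofunctors

**Proposition 2.** *The assignment $C\mapsto c=\sum_a y^{C[a]}$ extends to an equivalence $K_v\colon\mathbf{Cat}^\sharp\to\mathbf{Comon}$. The category of $c$-coalgebras is $C\text{-}\mathbf{Set}$, and $\varphi_*$ sends a coalgebra $(X,\xi)$ to $(X,\varphi_X\circ\xi)$.*

*Proof.* Every polynomial is isomorphic to some $c=\sum_{a\in O}y^{C[a]}$, where for now the $C[a]$ are just disjoint sets. We determine the comonad structures on $c$.

By Yoneda, $\varepsilon$ is a choice of elements $1_a\in C[a]$. Two of the three comonad laws say that $\delta$ is a right coaction on $c$. By Lemma 1, this means that $\delta$ has the form (4) for coalgebras $\alpha_a\colon C[a]\to c(C[a])$. Name the components of $\alpha_a$ by writing
$$\alpha_a(f)=(\operatorname{cod}f,\;g\mapsto gf),$$
where $\operatorname{cod}f\in O$, $g\in C[\operatorname{cod}f]$ and $gf\in C[a]$. Then
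$$\varepsilon(a,t)=t(1_a),\qquad \delta(a,t)=\bigl(a,\;f\mapsto(\operatorname{cod}f,\;g\mapsto t(gf))\bigr). \tag{5}$$

Now let $\varepsilon$ and $\delta$ be given by (5) for arbitrary data $1_a$, $\operatorname{cod}f$, $gf$. Write any map $\xi\colon X\to cX$ as $\xi(x)=(|x|,\,f\mapsto f\cdot x)$. Then $\varepsilon(\xi x)=1_{|x|}\cdot x$, and
$$\begin{aligned}
c(\xi)(\xi x)&=\bigl(|x|,\;f\mapsto(|f\cdot x|,\;g\mapsto g\cdot(f\cdot x))\bigr),\\
\delta(\xi x)&=\bigl(|x|,\;f\mapsto(\operatorname{cod}f,\;g\mapsto (gf)\cdot x)\bigr).
\end{aligned}$$
So the coalgebra laws are exactly (2). For $\xi=\alpha_a$ they read
$$1_{\operatorname{cod}f}\,f=f,\qquad \operatorname{cod}(gf)=\operatorname{cod}g,\qquad h(gf)=(hg)f .$$
By (5), the third comonad law $\varepsilon c\circ\delta=\mathrm{id}$ reads $\operatorname{cod}1_a=a$ and $g1_a=g$.

These five equations are the axioms of a category. Thus comonad structures on $c$ are exactly the category structures with object set $O$ and arrows $C[a]$ out of $a$. The coalgebras are the $C$-sets, and coalgebra maps are the maps preserving $|{-}|$ and the action.

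Finally, write a natural map $\varphi\colon c\to d$ between two such comonads in the form (1). The law $\varepsilon\circ\varphi=\varepsilon$ is the first equation of (3). The two sides of $\delta\circ\varphi=(d\varphi\circ\varphi c)\circ\delta$ send $(a,\mathrm{id})$ to
$$\bigl(\varphi a,\;f\mapsto(\operatorname{cod}f,\;g\mapsto\varphi_a^\sharp(gf))\bigr)
\quad\text{and}\quad
\bigl(\varphi a,\;f\mapsto(\varphi a',\;g\mapsto\varphi_{a'}^\sharp(g)\,\varphi_a^\sharp(f))\bigr).$$
Their equality is the rest of (3). So comonad maps are exactly retrofunctors, with the same composition. Also $\varphi_X(\xi x)=(\varphi|x|,\;f\mapsto\varphi^\sharp_{|x|}(f)\cdot x)$, which is the structure of $\varphi_*X$. ∎

From now on $c$ and $d$ denote the comonads of $C$ and $D$. We use the cofree-coalgebra adjunction $U\dashv R$, with the same letters for every category. Here $RS=(cS,\delta_S)$, so $UR=c$. The counit is $\varepsilon$, and the unit $\eta_X\colon X\to RUX$ is the structure map of $X$. A function $t\colon UA\to S$ transposes to the coalgebra map $c(t)\circ\alpha\colon A\to RS$, where $\alpha$ is the structure map of $A$.

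### 3.3 Hom-categories

**Proposition 3.** *The formulas*
$$KF=UFR,\qquad \lambda=U\eta FR,\qquad \rho=UF\eta R,\qquad K\theta=U\theta R$$
*define an equivalence $K\colon\mathbf{Pra}(C,D)\to\mathbf{Comod}(c,d)$.*

*Proof.* Let $\mathcal P$ be the category of polynomial functors $C\text{-}\mathbf{Set}\to\mathbf{Set}$, and let $\mathcal M$ be the category of right $c$-comodules. We first show that
$$\Phi\colon\mathcal P\to\mathcal M,\qquad P\mapsto(PR,\;P\eta R)$$
is an equivalence.

Let $P=\sum_i\operatorname{Hom}(A_i,-)$ for coalgebras $(A_i,\alpha_i)$. Transposition gives $PR\cong\sum_i y^{UA_i}$. If $u\colon A_i\to RS$ has transpose $t$, then $\eta_{RS}\circ u$ has transpose $Uu=c(t)\circ\alpha_i$. So $P\eta R$ is the coaction (4). By Lemma 1(a), $\Phi$ is well defined and essentially surjective.

By (1), a map in $\mathcal P$ is a function $i\mapsto\theta i$ together with coalgebra maps $\theta_i^\sharp$, and $\Phi$ sends it to the map with the same data. By Lemma 1(b), $\Phi$ is fully faithful.

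Postcomposition with $d$ is a comonad on $\mathcal M$. It is also a comonad on $\mathcal P$, because powers of polynomial functors are polynomial:
$$\Bigl(\sum_{i\in I}\operatorname{Hom}(A_i,X)\Bigr)^{S}\;\cong\;\sum_{k\colon S\to I}\operatorname{Hom}\Bigl(\sum_{s\in S}A_{k(s)},\,X\Bigr).$$
Since $(dP)R=d(PR)$, and likewise for the counit and comultiplication, $\Phi$ commutes strictly with these two comonads. It therefore induces an equivalence between their categories of coalgebras.

A coalgebra in $\mathcal M$ is, by definition, a bicomodule from $c$ to $d$. A coalgebra in $\mathcal P$ is a polynomial $P$ with a $d$-coalgebra structure on each $PX$, natural in $X$. By Proposition 2, this is a functor $F\colon C\text{-}\mathbf{Set}\to D\text{-}\mathbf{Set}$ with $UF=P$, that is, a prafunctor. Its structure map is $U\eta F$. The coalgebra morphisms are, respectively, the bicomodule maps and the natural transformations $F\to F'$. So the induced equivalence is $K$. ∎

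### 3.4 Composition and compatibility

**Composition.** For every $D$-set $(Y,\xi)$, the fork
$$Y\xrightarrow{\ \eta\ }RUY\rightrightarrows RURUY, \tag{6}$$
with parallel maps $\eta RU$ and $RU\eta$, is an equalizer. This can be checked on underlying sets, where the maps are $\xi$, $\delta_Y$ and $d(\xi)$. The map $\xi$ is injective, with retraction $\varepsilon_Y$. If $\delta_Y(z)=d(\xi)(z)$, then applying $\varepsilon_{dY}$ gives $z=\xi(\varepsilon_Yz)$, as required.

Let $F\colon C\text{-}\mathbf{Set}\to D\text{-}\mathbf{Set}$ and $G\colon D\text{-}\mathbf{Set}\to E\text{-}\mathbf{Set}$ be prafunctors. The polynomial functor $UG$ preserves equalizers. Applying it to (6) with $Y=FRS$, for each set $S$, gives an equalizer
$$K(GF)\xrightarrow{\ UG\eta FR\ }(KG)(KF)\rightrightarrows(KG)\,d\,(KF).$$
The parallel maps are $\rho(KF)$ and $(KG)\lambda$. Hence we have an isomorphism
$$\kappa_{G,F}=UG\eta FR\colon\ K(GF)\xrightarrow{\ \cong\ }KG\,\square_d\,KF .$$
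By the interchange law, $\kappa$ is natural in $F$ and $G$. It preserves the outer coactions for the same reason, since these insert $\eta$ at other places in the word $UGFR$.

**Coherence.** The bicomodule $K(\mathrm{Id})=(c,\delta,\delta)$ is the identity. The maps $\kappa_{\mathrm{Id},F}=\lambda$ and $\kappa_{F,\mathrm{Id}}=\rho$ are the unit isomorphisms. The two sides of the associativity axiom, followed by the inclusion into $(KH)(KG)(KF)$, both equal $UH\eta G\eta FR$.

So $K$ is a pseudofunctor. It is essentially surjective by Proposition 2 and a local equivalence by Proposition 3. It is therefore a biequivalence.

**Compatibility.** Let $\varphi\colon C\to D$ be a retrofunctor. Since $U\varphi_*=U$, the bicomodule $K(\varphi_*)$ has carrier $UR=c$ and right coaction $U\eta R=\delta$. Its left coaction is the structure map of $\varphi_*R$, which is $\varphi c\circ\delta$ by Proposition 2. Thus $K(\varphi_*)=\langle\varphi\rangle$. Moreover,
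$$\kappa_{\psi_*,\varphi_*}=U\psi_*\eta\varphi_*R=U\eta\varphi_*R$$
is this same left coaction, which is the compositor of $\langle-\rangle$. The unit constraints on both sides are identities. So $K\circ(-)_*=\langle-\rangle\circ K_v$ as pseudofunctors, and the equipments are equivalent.

**Framed bicategories.** A square in $\mathbb{C}\mathbf{at}^\sharp$ is a 2-cell $\theta\colon\psi_*F\to F'\varphi_*$. Send it to
$$\kappa\circ K\theta\circ\kappa^{-1}\colon\ \langle\psi\rangle\,\square\,KF\longrightarrow KF'\,\square\,\langle\varphi\rangle .$$
Squares compose by pasting, using the constraints of $(-)_*$ or $\langle-\rangle$. Pseudofunctors preserve pasting, and we have just matched the constraints, so this is a strong double functor. It is an equivalence on vertical categories. By Proposition 3, it is bijective on squares with a given boundary and essentially surjective on each horizontal hom-category. A strong double functor between framed bicategories with these three properties is an equivalence [7, Proposition 7.7 and Theorem 7.8]. This proves the Theorem. ∎

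## 4. Two remarks

**Arbitrary comonads.** The proof of Proposition 3 does not use that $c$ is polynomial, since the coalgebras of any comonad on $\mathbf{Set}$ have sums. So for every comonad $c$ on $\mathbf{Set}$ and every small category $D$, the bicomodules from $c$ to $d$ with polynomial carrier are equivalent to the functors $F\colon\mathbf{Coalg}(c)\to D\text{-}\mathbf{Set}$ with $UF$ polynomial.

**Aggregation.** The application that closes [8, §8.2] also follows from Yoneda. Its data are functors $X\colon C\to\mathbf{Fin}$ and $\circledast_a\colon\mathbf{Fin}\to\mathbf{Set}$, and elements $\alpha_a\in\circledast_a(Xa)$, for $a\in\operatorname{Ob}C$. It asserts that these induce a homomorphism of left modules in spans, relative to $X$. Such a homomorphism is a family of natural maps $C(a,-)\to\circledast_aX$. The induced one is $f\mapsto\circledast_a(Xf)(\alpha_a)$, and by Yoneda every such family arises from a unique $\alpha$.

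## Appendix. Routine facts behind the definitions

**The definitions of prafunctor agree.** For $F\colon C\text{-}\mathbf{Set}\to D\text{-}\mathbf{Set}$, the following are equivalent:

1. $UF$ is polynomial.
2. Each $F(-)(b)$, for $b\in\operatorname{Ob}D$, is polynomial.
3. $F$ is a parametric right adjoint: the induced functor $F_{/1}\colon C\text{-}\mathbf{Set}\to D\text{-}\mathbf{Set}/F1$ has a left adjoint $L$.

For an element $i$ of $F1$, let $F_iX$ be the fibre of $FX\to F1$ over $i$. Representables send $1$ to a singleton, so conditions 1 and 2 both say that every $F_i$ is representable.

Let $J$ be the category of elements of $F1$. Under the equivalence $D\text{-}\mathbf{Set}/F1\simeq[J,\mathbf{Set}]$, the components of $F_{/1}$ are the $F_i$. If $L$ exists, then $L(J(i,-))$ represents $F_i$. Conversely, representing objects $A_i$ form a functor $J^{\mathrm{op}}\to C\text{-}\mathbf{Set}$ by Yoneda, and $LW=\int^{i}W(i)\cdot A_i$ is a left adjoint.

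**Prafunctors compose.** For such an $F$ and any $D$-set $B$, we have
$$\operatorname{Hom}(B,FX)\cong\sum_{u\colon B\to F1}\operatorname{Hom}(Lu,X),$$
naturally in $X$. So $PF$ is polynomial whenever $P$ is. Hence $\mathbf{Pra}$ and $\mathbf{Poly}$ are closed under composition.

**Bicomodules compose.** By (1), the pointwise equalizer of $\theta,\sigma\colon\sum_i y^{A_i}\rightrightarrows\sum_j y^{B_j}$ is $\sum_{i:\,\theta i=\sigma i}y^{Q_i}$, where $Q_i$ is the coequalizer of $\theta_i^\sharp$ and $\sigma_i^\sharp$. It is therefore polynomial. Precomposition preserves these equalizers because they are pointwise. Postcomposition preserves them because polynomials preserve equalizers. These are the hypotheses of the standard construction of $\mathbf{Comod}$.

## References

1. D. Ahman and T. Uustalu, *Directed containers as categories*, Proc. MSFP 2016, EPTCS 207, 89–98.
2. D. Ahman and T. Uustalu, *Taking updates seriously*, Proc. Bx 2017, CEUR Workshop Proceedings 1827.
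3. A. D. Fairbanks, K. Carlson and D. I. Spivak, *Comonads as spaces*, arXiv:2607.15091 (2026).
4. R. Garner, *Polynomial comonads and comodules*, HoTTEST seminar, 11 December 2019.
5. N. Niu and D. I. Spivak, *Polynomial Functors: A Mathematical Theory of Interaction*, arXiv:2312.00990.
6. B. T. Shapiro and D. I. Spivak, *Structures on categories of polynomials*, arXiv:2305.00167.
7. M. Shulman, *Framed bicategories and monoidal fibrations*, Theory Appl. Categ. 20 (2008), 650–738; arXiv:0706.1286.
8. D. I. Spivak, R. Garner and A. D. Fairbanks, *Functorial aggregation*, J. Pure Appl. Algebra 229 (2025); arXiv:2111.10968.
9. R. Street, *The formal theory of monads*, J. Pure Appl. Algebra 2 (1972), 149–168.
10. R. J. Wood, *Proarrows II*, Cahiers Topologie Géom. Différentielle Catég. 26 (1985), 135–168.
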